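\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\la{\lambda}
\def\R{\mathbf{R}}
\def\Hom{\mathrm{Hom}}
\def\Id{\mathrm{Id}}
\def\rk{\mathrm{rk}}
\def\Sing{\mathrm{Sing}}
\def\Prob{\mathrm{Prob}}
\def\KK{\mathcal{K}}
\def\UU{\mathcal{U}}
\def\CC{\mathcal{C}}
\def\OO{\mathcal{O}}
\def\LL{\mathbb{L}}
\def\DDelta{\mathbf{\Delta}}
\def\nabla{\triangledown}


\begin{document}

\title{The probability-law map is a Hurewicz fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Marin's conjecture that the probability-law map, from the realization of a simplicial or pre-simplicial set by random variables to its geometric realization, is a Hurewicz fibration of compactly generated spaces. The result holds for all simplicial spaces which are proper or degreewise metrizable. We also strengthen Marin's homotopy equivalence to a natural fibrewise strong deformation retraction, valid for every simplicial space. Lastly, we determine the simplicial sets for which homotopies can be lifted from arbitrary topological spaces.
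\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Context}
Let $(\Omega,\la)$ be an atomless probability space. A point of the simplex $\Delta_n$ is the law of a random variable $\Omega \to [n] = \{0,\dots,n\}$. These random variables, with the topology of convergence in probability, form a metrizable space $\nabla_n$, which comes with a probability-law map $p_n : \nabla_n \to \Delta_n$.

In \cite{SRV}, Marin used such spaces to realize simplicial complexes. He showed that $p_n$ is a Hurewicz fibration. The same then holds for the probability-law map of a finite complex, and for an arbitrary complex he obtained a Serre fibration. Paths of laws on a Polish space had earlier been lifted to paths of random variables by Cortissoz \cite{CORT}.

In \cite{RSS}, Marin glued the $\nabla_n$ along a simplicial set $F$ to get a space $L(F)$. His main theorem (\cite{RSS}, Theorems 1.2 and 3.1) says that the probability-law map $L(F) \to |F|$ is a homotopy equivalence. He proved the same for the analogous map $\LL(F) \to \|F\|$ attached to a pre-simplicial set, and conjectured that both are Hurewicz fibrations in the convenient category of spaces in which he works (\cite{RSS}, Conjecture 1.5). To our knowledge this conjecture has remained open.

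Degeneracies are the source of the difficulty. The explicit homotopy of \cite{RSS} does not commute with them (\cite{RSS}, Remark 4.3). For simplicial sets the equivalence is therefore obtained from the gluing theorem, which gives no control on the fibres. Moreover, a degenerate face can collapse an infinite-dimensional fibre of $p_n$ to a point, so that a lifting function for $p_n$ does not descend to $L(F)$.

\subsection{Constructions and results}\label{sect:results}
By a $k$-space we mean a space whose topology is final for the continuous maps from compact Hausdorff spaces to it. We write $\times$ for the ordinary product and $\times_k$ for the product of $k$-spaces. We use the following standard facts (see \cite{STRICK}). Metrizable spaces and quotients of $k$-spaces are $k$-spaces. The two products agree when one factor is compact Hausdorff. The $\times_k$-product of two quotient maps is a quotient map.

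A map $p : E \to B$ has the \emph{homotopy lifting property} for a space $Z$ if, for all continuous $h : Z \to E$ and $G : Z \times [0,1] \to B$ with $p \circ h = G(\bullet,0)$, there is a continuous lift $\tilde G$ of $G$ with $\tilde G(\bullet,0) = h$. It is a \emph{Hurewicz fibration of $k$-spaces} if this holds for every $k$-space $Z$. This covers the compactly generated weakly Hausdorff spaces of \cite{RSS}.

Let $\DDelta$ be the category of the ordered sets $[n]$ and nondecreasing maps. A morphism $\alpha : [m] \to [n]$ sends $f \in \nabla_m$ to the composite $\alpha f \in \nabla_n$, and $a \in \Delta_m$ to the image measure $\alpha_* a \in \Delta_n$. A \emph{simplicial space} $X$ is a contravariant functor from $\DDelta$ to weakly Hausdorff $k$-spaces, with $\DDelta$ acting on the right. The definition of \cite{RSS}, which is the case of discrete $X_n$, extends as follows:
$$
L(X) = \Big( \bigsqcup_n X_n \times_k \nabla_n \Big) \Big/ (x\alpha,f) \sim (x,\alpha f),
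\qquad
|X| = \Big( \bigsqcup_n X_n \times \Delta_n \Big) \Big/ (x\alpha,a) \sim (x,\alpha_* a).
$$
Both carry the quotient topology. Classes are written with brackets, and the probability-law map $p = p_X : L(X) \to |X|$ is $[x,f] \mapsto [x,p_n(f)]$. We call $X$ \emph{proper} if, for each $n$, the inclusion of the degenerate simplices in $X_n$ is a closed cofibration. Simplicial sets are proper.

For a pre-simplicial space $Y$ one uses only the injective $\alpha$, and obtains $\LL(Y) \to \|Y\|$. This is a special case of the above. Indeed, let $Y^+_n$ be the disjoint union of the $Y_m \times \{s\}$ over the surjective morphisms $s : [n] \to [m]$. Set $(y,s)\alpha = (y\delta,s')$, where $s\alpha = \delta s'$ with $\delta$ injective and $s'$ surjective. Then $Y^+$ is a simplicial space, and it is proper because its degenerate simplices form open and closed subsets. The map $[(y,s),f] \mapsto [y,sf]$ is a homeomorphism $L(Y^+) \to \LL(Y)$, with inverse $[y,f] \mapsto [(y,\Id),f]$. It covers the similar homeomorphism $|Y^+| \to \|Y\|$.

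We first make Marin's homotopy equivalence natural and fibrewise, with no assumption on $X$.

\begin{theorem}\label{theo:A} (see Section \ref{sect:retraction})
For every simplicial space $X$ there are a continuous section $\sigma_X$ of $p_X$ and a homotopy $H_X : [0,1] \times L(X) \to L(X)$ from the identity to $\sigma_X \circ p_X$, both natural in $X$, such that
$$
p_X(H_X(t,e)) = p_X(e) \quad \mbox{and} \quad H_X(t,\sigma_X(b)) = \sigma_X(b)
$$
for all $t \in [0,1]$, $e \in L(X)$ and $b \in |X|$.
\end{theorem}

Our main result presents $p_X$ as a retract, over $|X|$, of a trivial bundle.

\begin{theorem}\label{theo:B} (see Section \ref{sect:fibration})
Let $X$ be a simplicial space which is proper, or such that every $X_n$ is metrizable. There is a continuous map $T : L(X) \times_k |X| \to L(X)$ such that
\begin{equation}\label{eq:transport}
p_X(T(e,b)) = b \quad \mbox{and} \quad T(e,p_X(e)) = e
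\end{equation}
for all $e$ and $b$. Consequently $p_X$ is a Hurewicz fibration of $k$-spaces, and so is $\LL(Y) \to \|Y\|$ for every pre-simplicial space $Y$. In particular, Conjecture 1.5 of \cite{RSS} is true.
\end{theorem}

The lift of a homotopy is given by
\begin{equation}\label{eq:lift}
\tilde G(z,t) = T(h(z),G(z,t)).
\end{equation}
Thus constant paths lift to constant paths, and loops lift to loops. Some hypothesis on $X$ is needed here, even when all the $X_n$ are compact (Proposition \ref{prop:counter}). In particular Theorem \ref{theo:B} is not a formal consequence of Theorem \ref{theo:A}.

One may also ask whether the conjecture survives in the category of all topological spaces. The answer depends on the simplicial set. Call $x$ a \emph{face} of $y$ if $x = y\delta$ for an injective morphism $\delta$.

\begin{theorem}\label{theo:C} (see Theorem \ref{theo:allspaces})
Let $F$ be a simplicial set. The map $p_F$ has the homotopy lifting property for all topological spaces if and only if each nondegenerate simplex of positive dimension is a face of only finitely many nondegenerate simplices.
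\end{theorem}

This condition holds for locally finite simplicial sets and for all graphs. It fails for the nerve of any nontrivial group.

No such restriction appears for the metric realizations of \cite{SRV}. For a simplicial complex $\KK$, let $|\KK|_1$ be its realization with the $\ell^1$ metric. Let $L(\KK)$ be the space of random vertices whose law lies in $|\KK|_1$, with the metric $\la(f \neq f')$. We can replace `Serre' by `Hurewicz' in the main theorem of \cite{SRV}.

\begin{theorem}\label{theo:D} (see Section \ref{sect:complexes})
For every simplicial complex $\KK$, the map $L(\KK) \to |\KK|_1$ and its extension to the metric completions have the homotopy lifting property for all topological spaces.
\end{theorem}

Finally, Section \ref{sect:sing} deduces from the proof of Theorem \ref{theo:A} a natural form of the comparison between singular functors in \cite{RSS}, Theorem 1.6.

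\section{Preliminaries on quantiles and ranks}\label{sect:prelim}

Functions and measurable sets are taken up to null sets, and $\|\cdot\|$ is the norm of $L^1(\Omega)$ or of $L^1([0,1])$. We view $\nabla_n$ as a subspace of $L^1(\Omega)$. Let $\UU \subset L^1(\Omega)$ be the space of random variables which are uniformly distributed on $[0,1]$. It is nonempty because $\Omega$ is atomless. We fix $\xi \in \UU$ with values in $(0,1)$, and put $\Omega_t = \{\xi \leq t\}$. This is an exhaustion map in the sense of \cite{RSS}.

\begin{lemma}\label{lem:comp}
The map $L^1([0,1]) \times \UU \to L^1(\Omega)$, $(\phi,U) \mapsto \phi \circ U$, is continuous, and $\|\phi \circ U - \phi' \circ U\| = \|\phi - \phi'\|$.
\end{lemma}
\begin{proof}
The equality holds because $U$ is uniform. It reduces continuity to continuity in $U$ for $\phi$ in a dense subset of $L^1([0,1])$. For Lipschitz $\phi$ this is clear.
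\end{proof}

\subsection{Quantile functions}
For $a \in \Delta_n$ and $i \in [n]$, let $J_i(a)$ be the open interval from $a_0 + \dots + a_{i-1}$ to $a_0 + \dots + a_i$. Let $Q_a : [0,1] \to [n]$ be equal to $i$ on $J_i(a)$. The map $a \mapsto Q_a \in L^1([0,1])$ is continuous. Since $Q_a$ is the only nondecreasing function with law $a$, we have
\begin{equation}\label{eq:Qnat}
\alpha \circ Q_a = Q_{\alpha_* a}
\end{equation}
for every morphism $\alpha$ of $\DDelta$ with source $[n]$. This is the description of simplices by step functions used by Besser \cite{BESSER}, Grayson and Drinfeld (see \cite{DRINFELD}).

Let $X$ be a simplicial space. By \eqref{eq:Qnat}, Lemma \ref{lem:comp} and the compatibility of $\times_k$ with quotients, we have a continuous map
\begin{equation}\label{eq:q}
q : \UU \times_k |X| \to L(X), \qquad q(U,[x,a]) = [x,Q_a \circ U].
\end{equation}
It satisfies $p(q(U,b)) = b$.

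Let $\CC \subset L^1([0,1])$ be the convex set of nondecreasing functions with values in $[0,1]$. For $a \in \Delta_n$, let $\CC_a \subset \CC$ be the set of the $\psi \circ Q_a$ with $\psi : [n] \to [0,1]$ nondecreasing. For $\phi \in \CC$, let $P_a\phi$ be equal, on each nonempty $J_i(a)$, to the mean value of $\phi$ on this interval. Then $P_a$ is a retraction of $\CC$ onto $\CC_a$.

\begin{lemma}\label{lem:average}
The map $\Delta_n \times \CC \to \CC$, $(a,\phi) \mapsto P_a\phi$, is continuous.
\end{lemma}
\begin{proof}
Each $P_a$ is $1$-Lipschitz, so we may fix $\phi$. Let $a^k \to a$ and $t \in J_i(a)$. Then $t \in J_i(a^k)$ for large $k$, and the mean of $\phi$ on $J_i(a^k)$ tends to its mean on $J_i(a)$. So $P_{a^k}\phi \to P_a\phi$ almost everywhere, and in $L^1$ by dominated convergence.
\end{proof}

\subsection{Ranks}
For $Y \in L^1(\Omega)$, let $D_Y(y) = \la(Y \leq y)$ be its distribution function, and let $Y^*(t) = \inf\{y : D_Y(y) \geq t\}$, for $0<t<1$, be its quantile function. Call $Y$ \emph{diffuse} if $D_Y$ is continuous. In this case its \emph{rank} is $\rk(Y) = D_Y \circ Y$, that is
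\begin{equation}\label{eq:rank}
\rk(Y)(\omega) = \la\{\omega' : Y(\omega') \leq Y(\omega)\}.
\end{equation}
It is classical that $\rk(Y) \in \UU$ and $Y^* \circ \rk(Y) = Y$.

\begin{lemma}\label{lem:rank}
The map $\rk$ is continuous on the set of diffuse elements of $L^1(\Omega)$.
\end{lemma}
\begin{proof}
Let $Y_k \to Y$. We have
$$
|\rk(Y_k) - \rk(Y)| \leq \sup|D_{Y_k} - D_Y| + |D_Y \circ Y_k - D_Y \circ Y|.
$$
The first term tends to $0$, because convergence of distribution functions to a continuous one is uniform. The second is bounded and tends to $0$ in probability, because $D_Y$ is uniformly continuous.
\end{proof}

If $Y$ takes finitely many values and $\eps > 0$, then $Y + \eps\xi$ is diffuse, since each of its level sets lies in finitely many level sets of $\xi$. We thus have a continuous map
$$
R : \nabla_n \times [0,1]^n \to \UU, \qquad R(f,g) = \rk\Big(\xi + \sum_{i=1}^n g_i \mathbf{1}_{\{f \geq i\}}\Big).
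$$
Put $R(f) = R(f,(1,\dots,1)) = \rk(\xi + f)$. If $f$ has law $a$ and $f(\omega) = i$, then \eqref{eq:rank} shows that $R(f)(\omega)$ lies between $\la(f < i)$ and $\la(f \leq i)$. Therefore
\begin{equation}\label{eq:QR}
Q_a \circ R(f) = f.
\end{equation}
Such factorizations are well known, see Ryff \cite{RYFF} and R\"uschendorf \cite{RUSCH}. So is the device of breaking ties by a small continuous perturbation, see \cite{FAUG}. What we need is that all the ranks obtained in this way from one $f$ lie in a single compact family.

\begin{lemma}\label{lem:key}
Let $f \in \nabla_n$ have law $a$, let $\psi : [n] \to \R$ be nondecreasing, and let $\eps > 0$. Put $W = \rk(\psi \circ f + \eps\xi)$. Then
\begin{enumerate}
\item $W = R(f,g)$ for some $g \in [0,1]^n$;
\item $|\psi \circ Q_a \circ W - \psi \circ f| \leq \eps$ almost everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h_i = (\psi(i) - \psi(i-1))/\eps \geq 0$ and $g_i = \min(1,h_i)$. Consider
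$$
Y_h = \xi + \sum_i h_i \mathbf{1}_{\{f \geq i\}}, \qquad Y_g = \xi + \sum_i g_i \mathbf{1}_{\{f \geq i\}}.
$$
Since $\psi \circ f + \eps\xi = \psi(0) + \eps Y_h$, we have $W = \rk(Y_h)$. If $f(\omega') \leq f(\omega)$, then
$$
Y_h(\omega) - Y_h(\omega') = \xi(\omega) - \xi(\omega') + \sum_{f(\omega') < i \leq f(\omega)} h_i,
$$
and likewise for $Y_g$. If all the $h_i$ in this sum are at most $1$, the two differences are equal. Otherwise both are positive, because $|\xi(\omega) - \xi(\omega')| < 1$. Hence $Y_h$ and $Y_g$ order the points of $\Omega$ in the same way, and (1) follows from \eqref{eq:rank}.

For (2), put $Y_0 = \psi \circ f$ and $Y = Y_0 + \eps\xi$. From $Y - \eps \leq Y_0 \leq Y$ we get $Y^* - \eps \leq Y_0^* \leq Y^*$. Composing with $W$ gives $Y - \eps \leq Y_0^* \circ W \leq Y$. So $Y_0$ and $Y_0^* \circ W$ both lie between $Y - \eps$ and $Y$. Finally $Y_0^* = \psi \circ Q_a$, because the latter is nondecreasing and has the law of $Y_0$.
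\end{proof}

\section{A natural deformation retraction}\label{sect:retraction}

Put $\sigma_n(a) = Q_a \circ \xi$. This is the section of $p_n$ used in \cite{SRV} and \cite{RSS}, and it commutes with $\DDelta$ by \eqref{eq:Qnat}. We deduce Theorem \ref{theo:A} from the following statement, which extends \cite{RSS}, Proposition 4.2, from face maps to all morphisms.

\begin{proposition}\label{prop:sort}
There are homotopies $H_n : [0,1] \times \nabla_n \to \nabla_n$ from the identity to $\sigma_n \circ p_n$ such that, for all $t \in [0,1]$, $f \in \nabla_n$ and $a \in \Delta_n$,
\begin{enumerate}
\item $p_n(H_n(t,f)) = p_n(f)$ and $H_n(t,\sigma_n(a)) = \sigma_n(a)$;
\item $H_m(t,\alpha f) = \alpha H_n(t,f)$ for every morphism $\alpha : [n] \to [m]$ of $\DDelta$.
\end{enumerate}
\end{proposition}

Granting this, put $\sigma_X[x,a] = [x,\sigma_n(a)]$, that is $\sigma_X = q(\xi,\bullet)$, and $H_X(t,[x,f]) = [x,H_n(t,f)]$. The map $H_X$ is well defined by (2). It is continuous because the product of a quotient map with $[0,1]$ is a quotient map. Naturality is visible on the formulas, and (1) gives the other assertions of Theorem \ref{theo:A}.

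\begin{proof}[Proof of Proposition \ref{prop:sort}]
As in several homotopies of \cite{SRV}, we modify $f$ on $\Omega_t$ only. There we rearrange its values in increasing order. For a measurable $A \subset \Omega$, put
$$
\mathbf{r}_t(A) = \Omega_{\la(A \cap \Omega_t)} \cup (A \setminus \Omega_t).
$$
The union is disjoint, so $\mathbf{r}_t$ preserves measure. It also preserves inclusions, and
$$
\mathbf{r}_0(A) = A, \qquad \mathbf{r}_1(A) = \Omega_{\la(A)}, \qquad \mathbf{r}_t(\Omega_c) = \Omega_c \quad (0 \leq c \leq 1).
$$
Looking separately inside and outside $\Omega_t$, we get $\la(\mathbf{r}_t(A) \triangle \mathbf{r}_t(A')) \leq \la(A \triangle A')$. When $t$ is replaced by $t'$, each of the two parts of $\mathbf{r}_t(A)$ changes by a set of measure at most $|t-t'|$.

As $\mathbf{r}_t$ preserves inclusions and fixes $\Omega$, we can define $H_n(t,f) \in \nabla_n$ by
$$
\{H_n(t,f) \leq i\} = \mathbf{r}_t(\{f \leq i\}) \qquad (i \in [n]).
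$$
Since $\|f - f'\| = \sum_{i<n} \la(\{f \leq i\} \triangle \{f' \leq i\})$, we have
$$
\|H_n(t,f) - H_n(t',f')\| \leq \|f - f'\| + 2n|t - t'|,
$$
so $H_n$ is continuous. Its values at $t = 0,1$ and assertion (1) follow from the properties of $\mathbf{r}_t$, because $\{\sigma_n(a) \leq i\} = \Omega_{a_0 + \dots + a_i}$.

For (2), let $j \in [m]$. The set $\alpha^{-1}([j])$ is either empty or equal to some $[i]$. In the first case $\{H_m(t,\alpha f) \leq j\}$ and $\{\alpha H_n(t,f) \leq j\}$ are both empty. In the second they are both equal to $\mathbf{r}_t(\{f \leq i\})$.
\end{proof}

\section{The fibration property}\label{sect:fibration}

This section proves Theorem \ref{theo:B}. For a single simplex, \eqref{eq:QR} shows that $T(f,a) = Q_a \circ R(f)$ works. In general one would like to put $T(e,b) = q(W(e),b)$, for a continuous $W : L(X) \to \UU$ with $q(W(e),p(e)) = e$.

Such a $W$ does not exist for the $2$-simplex $x$ with its boundary collapsed to a point. Indeed, the equality $Q_{p_2(f)} \circ W[x,f] = f$ would hold whenever $f$ takes three values, hence on all of $\nabla_2$ by density. Since $[x,f]$ is the base point for all other $f$, these would be determined by their laws, which is false.

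We shall instead let $W$ depend on both $e$ and $b$, and allow it to be discontinuous. Lemma \ref{lem:key} will show that $T$ is continuous all the same.

\subsection{Minimal pairs}
A pair $(x,a) \in X_n \times \Delta_n$ is \emph{minimal} if $x$ is nondegenerate and all the $a_i$ are positive. Each point of $|X|$ is represented by exactly one minimal pair (\cite{MILNOR}; \cite{FRPIC}, Proposition 4.2.7). This statement involves only the underlying simplicial set of $X$.

\begin{lemma}\label{lem:reduction}
Let $(x,a) \in X_n \times \Delta_n$, and let $(x',a') \in X_m \times \Delta_m$ be the minimal pair representing $[x,a]$. Then $x'$ is a face of $x$, and $m < n$ unless $(x,a)$ is minimal. There is a morphism $\tau : [n] \to [m]$ such that $a' = \tau_* a$ and $[x,f] = [x',\tau f]$ for all $f \in \nabla_n$ of law $a$.
\end{lemma}
\begin{proof}
Let $\delta : [l] \to [n]$ be the injective morphism whose image is the support of $a$, and let $\pi : [n] \to [l]$ be a morphism with $\pi\delta = \Id$. Write $x\delta = ys$ with $y$ nondegenerate and $s$ surjective, and put $\tau = s\pi$. If $f$ has law $a$, then $f = \delta\pi f$, whence
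$$
[x,f] = [x\delta,\pi f] = [y,\tau f].
$$
Applying $p$ gives $[x,a] = [y,\tau_* a]$. The measure $\tau_* a$ has full support, so $(y,\tau_* a) = (x',a')$. If $\delta'$ is a section of $s$, then $x' = x\delta\delta'$ is a face of $x$. If $m = n$, then $\delta$ and $s$ are identities and $(x,a)$ is minimal.
\end{proof}

\subsection{Gauges}
A \emph{gauge} on $X$ is a continuous map $\varphi : |X| \to \CC$ such that, for every minimal pair $(x,a) \in X_n \times \Delta_n$,
\begin{equation}\label{eq:gauge}
\varphi[x,a] = \psi \circ Q_a \quad \mbox{for some strictly increasing } \psi : [n] \to [0,1].
\end{equation}
If \eqref{eq:gauge} holds at the minimal representative of an arbitrary pair $(x,a)$, then Lemma \ref{lem:reduction} and \eqref{eq:Qnat} give
\begin{equation}\label{eq:weakgauge}
\varphi[x,a] = \psi \circ Q_{\tau_* a} = (\psi \circ \tau) \circ Q_a \in \CC_a.
\end{equation}

\begin{proposition}\label{prop:gauge}
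If $X$ is proper, or if every $X_n$ is metrizable, then $X$ has a gauge.
\end{proposition}
\begin{proof}
By induction on $n$, we define $\varphi$ on the points whose minimal pair has degree at most $n$. We require that \eqref{eq:gauge} hold there, and that $\varphi_n(x,a) = \varphi[x,a]$ be continuous on $X_n \times \Delta_n$. The resulting map is then continuous on $|X|$. Start with $\varphi_0 = 0$.

Let $n \geq 1$, and let $A \subset X_n \times \Delta_n$ be the set of pairs which are not minimal. By Lemma \ref{lem:reduction}, the map $\theta(x,a) = \varphi[x,a]$ is already defined on $A$. Now $A$ is the union of the finitely many sets
$$
\{(x,a) : x = x\delta s\} \quad \mbox{and} \quad \{(x,a) : a = \delta_* s_* a\},
$$
for $\delta : [n-1] \to [n]$ and $s : [n] \to [n-1]$ with $s\delta = \Id$. They are closed, since $X_n$ is weakly Hausdorff. On each of them $\theta(x,a) = \varphi_{n-1}(x\delta,s_* a)$. So $A$ is closed and $\theta$ is continuous.

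We claim that there are continuous maps $u : X_n \times \Delta_n \to [0,1]$ and $\bar\theta : X_n \times \Delta_n \to \CC$ with $u^{-1}(0) = A$ and $\bar\theta_{|A} = \theta$.
\begin{itemize}
\item Suppose $X_n$ is metrizable. Then $u$ comes from the distance to $A$. The map $\bar\theta$ is given by Dugundji's theorem \cite{DUG}: a continuous map from a closed subset of a metrizable space to a nonempty convex subset of a normed space extends to the whole space, with values in that convex set.
\item Suppose $X$ is proper. By the product theorem for cofibrations, $A \subset X_n \times \Delta_n$ is a closed cofibration. Hence there are a map $u$ with $u^{-1}(0) = A$ and a retraction $\rho : \{u<1\} \to A$ (\cite{MAY}, Chapter 6, \S 4). Put $\bar\theta = (1-u)\,\theta \circ \rho$ on $\{u<1\}$, and $\bar\theta = 0$ elsewhere. This is continuous because $\CC$ is bounded.
\end{itemize}
Now define
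$$
\varphi_n(x,a) = (1 - u(x,a))\, P_a\bar\theta(x,a) + u(x,a)\, \frac{Q_a}{n}.
$$
This is continuous by Lemma \ref{lem:average}. It agrees with $\theta$ on $A$, since $\theta(x,a) \in \CC_a$ by \eqref{eq:weakgauge}. The pairs outside $A$ represent distinct points at which $\varphi$ is not yet defined, so we can put $\varphi[x,a] = \varphi_n(x,a)$ for them. They satisfy \eqref{eq:gauge} because $u(x,a) > 0$.
\end{proof}

We fix a gauge $\varphi$. It turns the points of $L(X)$ into real random variables.

\begin{proposition}\label{prop:V}
There is a continuous map $V : L(X) \to L^1(\Omega)$ with the following properties.
\begin{enumerate}
\item If $f \in \nabla_n$ has law $a$ and $\varphi[x,a] = \psi \circ Q_a$, then $V[x,f] = \psi \circ f = \varphi[x,a] \circ R(f)$.
\item $V(q(U,b)) = \varphi(b) \circ U$ for all $U \in \UU$ and $b \in |X|$.
\item $V$ is injective on each fibre of $p$.
\end{enumerate}
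\end{proposition}
\begin{proof}
Put $V_n(x,f) = \varphi[x,p_n(f)] \circ R(f)$. This is continuous on $X_n \times_k \nabla_n$ by Lemma \ref{lem:comp}. By \eqref{eq:weakgauge} there is always a $\psi$ as in (1), and \eqref{eq:QR} gives $V_n(x,f) = \psi \circ f$ for any such $\psi$.

Let $\alpha : [m] \to [n]$, let $x \in X_n$, and let $f \in \nabla_m$ have law $a$. Write $\varphi[x,\alpha_* a] = \psi \circ Q_{\alpha_* a}$. Then $\varphi[x\alpha,a] = (\psi \circ \alpha) \circ Q_a$, so
$$
V_m(x\alpha,f) = \psi \circ \alpha \circ f = V_n(x,\alpha f).
$$
Thus the $V_n$ induce a continuous map $V$ satisfying (1). Taking $f = Q_a \circ U$ in (1) gives (2).

For (3), let $(x,a)$ be minimal. By Lemma \ref{lem:reduction}, every point above $[x,a]$ is of the form $[x,f]$ with $f$ of law $a$. Its image is $\psi \circ f$, where $\psi$ is the injective map of \eqref{eq:gauge}. This image determines $f$.
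\end{proof}

\subsection{Proof of Theorem \ref{theo:B}}\label{sect:proofB}
For $e \in L(X)$ and $b \in |X|$, put
$$
\eps = \eps(e,b) = \|\varphi(p(e)) - \varphi(b)\|.
$$
This is a continuous function of $(e,b)$. The variable $V(e)$ takes finitely many values, so for $\eps > 0$ we can define
\begin{equation}\label{eq:T}
T(e,b) = q\big(\rk(V(e) + \eps\xi),\, b\big).
\end{equation}
For $\eps = 0$, we let $T(e,b)$ be the point above $b$ whose image under $V$ is $V(e)$. There is at most one such point, by Proposition \ref{prop:V} (3). There is one, because for $e = [x,f]$ we have
$$
V(q(R(f),b)) = \varphi(b) \circ R(f) = \varphi(p(e)) \circ R(f) = V(e).
$$
Both identities \eqref{eq:transport} hold by construction. We prove continuity in two steps.

\smallskip
\emph{The map $V \circ T$ is continuous.} On the open set where $\eps > 0$, it equals $\varphi(b) \circ W$ with $W = \rk(V(e) + \eps\xi)$. It is continuous there by Lemmas \ref{lem:comp} and \ref{lem:rank}. Still for $\eps > 0$, write $e = [x,f]$ with $f$ of law $a$, and $\varphi(p(e)) = \psi \circ Q_a$ with $\psi$ nondecreasing. Then $V(e) = \psi \circ f$, and Lemmas \ref{lem:comp} and \ref{lem:key} (2) give
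$$
\|V(T(e,b)) - V(e)\| \leq \|\varphi(b) \circ W - \varphi(p(e)) \circ W\| + \|\psi \circ Q_a \circ W - \psi \circ f\| \leq 2\eps(e,b).
$$
The left side vanishes when $\eps = 0$, so this bound holds everywhere. As $V$ and $\eps$ are continuous, $V \circ T$ is also continuous at the points where $\eps = 0$.

\smallskip
\emph{The map $T$ is continuous.} The space $L(X) \times_k |X|$ is a quotient of the disjoint union of the spaces $M_n = X_n \times_k \nabla_n \times_k |X|$. So it is enough to prove that $T_n(x,f,b) = T([x,f],b)$ is continuous on $M_n$. Consider
$$
\Gamma = \{(x,f,b,g) \in M_n \times [0,1]^n \ : \ T_n(x,f,b) = q(R(f,g),b)\}.
$$
Both sides of the defining equation lie above $b$. By Proposition \ref{prop:V} it is therefore equivalent to
$$
V(T_n(x,f,b)) = \varphi(b) \circ R(f,g).
$$
By the first step, this is an equation between continuous maps to $L^1(\Omega)$. Hence $\Gamma$ is closed. Since $[0,1]^n$ is compact, the projection $\Gamma \to M_n$ is a closed map.

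This projection is onto. If $\eps > 0$, a suitable $g$ is provided by Lemma \ref{lem:key} (1). If $\eps = 0$, we have seen that $g = (1,\dots,1)$ works. So $\Gamma \to M_n$ is a quotient map. Its composite with $T_n$ is the restriction of $(x,f,b,g) \mapsto q(R(f,g),b)$, which is continuous on the $k$-space $M_n \times [0,1]^n$ by \eqref{eq:q}. It follows that $T_n$ is continuous.

\smallskip
If $Z$ is a $k$-space, so is $Z \times [0,1]$, and \eqref{eq:lift} defines a continuous map. By \eqref{eq:transport} it is a lift of $G$ starting at $h$. The assertion on a pre-simplicial space $Y$ is the case $X = Y^+$. This completes the proof of Theorem \ref{theo:B}. \qed

\section{Lifting from arbitrary topological spaces}\label{sect:allspaces}

We now prove a more precise form of Theorem \ref{theo:C}. The \emph{Arens--Fort space} consists of isolated points $(j,k)$, for integers $j,k \geq 1$, and one more point $\infty$. A set containing $\infty$ is open if, for all but finitely many $j$, it contains $(j,k)$ for all but finitely many $k$.

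\begin{theorem}\label{theo:allspaces}
For a simplicial set $F$, the following are equivalent.
\begin{enumerate}
\item There is a map $T' : L(F) \times |F| \to L(F)$ satisfying \eqref{eq:transport} which is continuous for the ordinary product topology.
\item $p_F$ has the homotopy lifting property for all topological spaces.
\item $p_F$ has the homotopy lifting property for the Arens--Fort space.
\item Each nondegenerate simplex of positive dimension is a face of only finitely many nondegenerate simplices.
\end{enumerate}
\end{theorem}

Formula \eqref{eq:lift} shows that (1) implies (2), and (2) clearly implies (3). For the rest of the proof we keep the maps $\varphi$, $V$ and $T$ of Section \ref{sect:fibration}.

\subsection{Preliminary tools}
Let $N$ be the set of nondegenerate simplices of positive dimension. Write $x \preceq y$ if $x$ is a face of $y$. The \emph{carrier} of $b \in |F|$ is the simplex of its minimal pair, and the carrier of $e \in L(F)$ is that of $p(e)$. The space $|F|$ is a CW-complex whose open cells are the sets of points with a given carrier \cite{MILNOR}. In particular it is Hausdorff, and so is $L(F)$, because $(p,V)$ is injective. The fibre of $p$ above a vertex is a single point.

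\begin{lemma}\label{lem:closed}
Let $(C_j)$ be a family of closed subsets of $L(F)$, or of $|F|$. Suppose that, for each $w \in N$, only finitely many $C_j$ contain a point with carrier $w$. Then $\bigcup_j C_j$ is closed.
\end{lemma}
\begin{proof}
We treat $L(F)$, the other case being identical. Let $y \in F_n$. We must show that the preimage of the union under $f \mapsto [y,f]$ is closed in $\nabla_n$. By Lemma \ref{lem:reduction}, the carriers of the points $[y,f]$ are among the finitely many faces of $y$. So all but finitely many $C_j$ meet the image of this map only above vertices of $y$. The preimage of the union is thus the preimage of finitely many $C_j$ together with finitely many points, and it is closed.
\end{proof}

\subsection{Proof of Theorem \ref{theo:allspaces}: (3) implies (4)}
Suppose that some $x \in N$, of dimension $n$, satisfies $x = y_j\delta_j$ for pairwise distinct nondegenerate simplices $y_j \neq x$, $j \geq 1$. Let $a$ be the barycenter of $\Delta_n$, and $c_j$ that of the simplex of dimension $\dim y_j$. The path
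$$
\gamma_j(t) = [y_j,(1-t)(\delta_j)_* a + tc_j]
$$
starts at $[x,a]$ and has carrier $y_j$ for $t > 0$.

Put $f_\infty = \sigma_n(a)$ and $\eta_j = a_0/j$. For $k \geq 1$, cut the interval $[a_0 - \eta_j,a_0 + \eta_j]$ into $2^k$ equal subintervals, and modify $Q_a$ by giving it the values $0$ and $1$ alternately on them. Let $f_{j,k}$ be the composite of the resulting function with $\xi$. Then $f_{j,k}$ has law $a$, and
$$
\|f_{j,k} - f_\infty\| \leq 2\eta_j, \qquad \|f_{j,k} - f_{j,l}\| = \eta_j \quad (k \neq l).
$$
Write $\varphi[x,a] = \psi \circ Q_a$ with $\psi$ strictly increasing, and put $d_j = (\psi(1) - \psi(0))\eta_j/3 > 0$. For fixed $j$, the points $V[x,f_{j,k}]$ are at mutual distance $3d_j$.

Let $Z$ be the Arens--Fort space. Define $h : Z \to L(F)$ and $G : Z \times [0,1] \to |F|$ by
$$
h(j,k) = [x,f_{j,k}], \quad h(\infty) = [x,f_\infty], \quad G((j,k),t) = \gamma_j(t/k), \quad G(\infty,t) = [x,a].
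$$
The map $h$ is continuous because $\eta_j \to 0$. The map $G$ is continuous because, for every $j$, a given neighbourhood of $[x,a]$ contains $\gamma_j([0,1/k])$ for all large $k$. Also $p \circ h = G(\bullet,0)$.

Assume that there is a continuous lift $\tilde G$ starting at $h$. For each $(j,k)$, choose $t_{j,k} \in (0,1/j]$ so small that $e_{j,k} = \tilde G((j,k),t_{j,k})$ satisfies $\|V(e_{j,k}) - V[x,f_{j,k}]\| \leq d_j$. For fixed $j$, the $V(e_{j,k})$ are at mutual distance at least $d_j$. So each point of $L(F)$ has a neighbourhood containing at most one point of $C_j = \{e_{j,k} : k \geq 1\}$, and $C_j$ is closed.

All the points of $C_j$ have carrier $y_j$. Hence $C = \bigcup_j C_j$ does not contain $h(\infty)$, and it is closed by Lemma \ref{lem:closed}. Thus $\tilde G$ avoids $C$ on some neighbourhood $O \times [0,\eta)$ of $(\infty,0)$. But $O$ contains a point $(j,k)$ with $1/j < \eta$, and $\tilde G((j,k),t_{j,k}) \in C$. This contradiction shows that (3) fails. \qed

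\subsection{Proof of Theorem \ref{theo:allspaces}: (4) implies (1)}
We use Theorem \ref{theo:A} to push $T(e,b)$ onto the section $\sigma_F$, unless $p(e)$ and $b$ lie in neighbouring cells.

For $z \in N$, let $O_z \subset |F|$ be the set of points whose carrier has $z$ as a face. Its complement is a subcomplex, so there is a continuous $u_z : |F| \to [0,1]$ with $O_z = \{u_z > 0\}$. The $O_z$ cover the open set $B$ of the points which are not vertices. Let $K_z \supset O_z$ be the union of the closed cells of the nondegenerate $y$ with $z \preceq y$.

By (4), each $K_z$ is compact. Again by (4), for each $w \in N$ there are only finitely many $z \in N$ such that $w$ and $z$ are faces of a common nondegenerate simplex. This has two consequences.
\begin{itemize}
\item[(a)] Each $O_w$ meets only finitely many $O_z$.
\item[(b)] Only finitely many $K_z$ contain a point with carrier $w$.
\end{itemize}
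By (a), the functions $v_z = u_z/\sum_w u_w$ form a locally finite partition of unity on $B$. Define $\chi : |F| \times |F| \to [0,1]$ by
$$
\chi(b,b') = \frac12 \sum_{z \in N} |v_z(b) - v_z(b')| \quad \mbox{on } B \times B, \qquad \chi = 1 \quad \mbox{elsewhere}.
$$
It is continuous on $B \times B$ and vanishes on the diagonal of $B$. If $\chi(b,b') < 1$, then $b$ and $b'$ lie in a common $O_z$. Put
$$
T'(e,b) = H_F\big(\chi(p(e),b),\, T(e,b)\big).
$$
This map satisfies \eqref{eq:transport}, because $H_F$ preserves fibres and the fibres above vertices are points.

We first show that $T'$ is continuous on each of the closed sets $E_z = p^{-1}(K_z) \times K_z$. The map $T$ is continuous on $E_z$, because $L(F) \times K_z$ is a $k$-space. This settles the points where $(p(e),b) \in B \times B$. At any other point we have $T(e,b) = \sigma_F(b)$. This is clear if $b$ is a vertex. If $p(e)$ is a vertex and $b$ is not, then $\varphi(p(e))$ and $V(e)$ are constant functions while $\varphi(b)$ is not, so $\eps > 0$ and \eqref{eq:T} gives $T(e,b) = q(\xi,b)$.

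Now $H_F$ maps $[0,1] \times \{\sigma_F(b)\}$ to $\sigma_F(b)$. By compactness of $[0,1]$, every neighbourhood of $\sigma_F(b)$ contains $H_F([0,1] \times \OO')$ for some neighbourhood $\OO'$ of $\sigma_F(b)$. So the restriction of $T'$ to $E_z$ is continuous at such a point, whatever the values of $\chi$ nearby.

We now prove that $T'$ is continuous at an arbitrary point $(e_0,b_0)$. If $\chi(p(e_0),b_0) < 1$, some $E_z$ is a neighbourhood of this point and we are done. Otherwise $T'(e_0,b_0) = \sigma_F(b_0)$. Let $\OO$ be an open neighbourhood of $\sigma_F(b_0)$. For each $z$, the set $E_z \setminus T'^{-1}(\OO)$ is closed and does not contain $(e_0,b_0)$. Choose an open neighbourhood $A_z \times A'_z$ of $(e_0,b_0)$ disjoint from it. By (b) and Lemma \ref{lem:closed}, the sets
$$
A = L(F) \setminus \bigcup_z \big(p^{-1}(K_z) \setminus A_z\big), \qquad A' = \sigma_F^{-1}(\OO) \setminus \bigcup_z \big(K_z \setminus A'_z\big)
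$$
are open neighbourhoods of $e_0$ and $b_0$. Let $(e,b) \in A \times A'$. If $(e,b)$ lies in some $E_z$, then it lies in $A_z \times A'_z$, so $T'(e,b) \in \OO$. If not, then $\chi(p(e),b) = 1$ and $T'(e,b) = \sigma_F(b) \in \OO$. Hence $T'$ is continuous. \qed

\section{Complements}

\subsection{Simplicial complexes}\label{sect:complexes}
We prove Theorem \ref{theo:D}. Let $S$ be the vertex set of $\KK$, and $\Prob(S) \subset \ell^1(S)$ the space of probability vectors. Let $L^1(\Omega,S)$ be the space of measurable maps $\Omega \to S$ with countable image, with the metric $d(f,f') = \la(f \neq f')$. Both spaces are complete, and the probability-law map $p : L^1(\Omega,S) \to \Prob(S)$ is $2$-Lipschitz.

Choose a total order on $S$. For $\nu \in \Prob(S)$, let $J_s(\nu)$ be the open interval from $\sum_{r<s}\nu_r$ to $\sum_{r \leq s}\nu_r$. These intervals are disjoint, their total length is $1$, and their endpoints are continuous in $\nu$. Let $Q_\nu$ be equal to $s$ on $J_s(\nu)$. Using the lexicographic order on $S \times (0,1)$, put
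$$
R(f)(\omega) = \la\{\omega' : (f(\omega'),\xi(\omega')) \leq (f(\omega),\xi(\omega))\}.
$$
Let $\mu = p(f)$. On a set $\{f = s\}$ of positive measure, $R(f)$ equals $\sum_{r<s}\mu_r$ plus $\mu_s$ times the rank of $\xi$ for the conditional probability. So it is uniformly distributed on $J_s(\mu)$ there. Hence $R(f) \in \UU$ and $Q_\mu \circ R(f) = f$. At a point where $f = f'$, we have $|R(f) - R(f')| \leq d(f,f')$. Therefore $\|R(f) - R(f')\| \leq 2d(f,f')$.

The map $T(f,\nu) = Q_\nu \circ R(f)$ satisfies \eqref{eq:transport}. For each $s$, the indicator function $I_s(f,\nu) = \mathbf{1}_{J_s(\nu)} \circ R(f)$ of $\{T(f,\nu) = s\}$ is continuous in $(f,\nu)$, by Lemma \ref{lem:comp}. For every finite $S_0 \subset S$,
$$
d(T(f,\nu),T(f',\nu')) \leq \sum_{s \notin S_0} \nu_s + \sum_{s \in S_0} \|I_s(f,\nu) - I_s(f',\nu')\|.
$$
It follows that $T$ is continuous at $(f,\nu)$. By \eqref{eq:lift}, the map $p^{-1}(B) \to B$ then has the homotopy lifting property for all spaces, for every subset $B \subset \Prob(S)$.

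Taking $B = |\KK|_1$ gives the first assertion. For the second, it is enough to see that the closure of $p^{-1}(B)$ is $p^{-1}(\overline B)$. One inclusion follows from the continuity of $p$. For the other, if $\nu^k \in B$ tends to $p(f)$, then $T(f,\nu^k) \in p^{-1}(B)$ tends to $f$. \qed

\subsection{Singular functors}\label{sect:sing}
For a space $Z$, let $\Sing_{RV}Z$ be the simplicial set of continuous maps $\nabla_n \to Z$. Composition with the $p_n$ embeds $\Sing\, Z$ in it, and this embedding is a homotopy equivalence by \cite{RSS}, Theorem 6.4. Let $\Delta[1]$ be the simplicial set $\Hom_{\DDelta}(\bullet,[1])$.

\begin{proposition}
$\Sing\, Z$ is a simplicial strong deformation retract of $\Sing_{RV}Z$, naturally in $Z$.
\end{proposition}
\begin{proof}
For $\beta : \nabla_n \to Z$ and $\tau \in \Delta[1]_n$, define a continuous map $K(\beta,\tau) : \nabla_n \to Z$ by
$$
K(\beta,\tau)(f) = \beta\big(H_n(\la(\tau f = 1),f)\big).
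$$
Let $\alpha : [m] \to [n]$ and $f \in \nabla_m$, and put $t = \la(\tau\alpha f = 1)$. By Proposition \ref{prop:sort},
$$
K(\beta,\tau)(\alpha f) = \beta(H_n(t,\alpha f)) = \beta(\alpha H_m(t,f)) = K(\beta\alpha,\tau\alpha)(f).
$$
So $K : \Sing_{RV}Z \times \Delta[1] \to \Sing_{RV}Z$ is a simplicial map, and it is natural in $Z$. For the two constant maps $\tau$ we get $K(\beta,0) = \beta$ and $K(\beta,1) = \beta \circ \sigma_n \circ p_n$. If $\beta$ factors through $p_n$, then $K(\beta,\tau) = \beta$ for all $\tau$.
\end{proof}

\subsection{A compact counterexample}
We finally show that the hypothesis of Theorem \ref{theo:B} cannot be dropped.

\begin{proposition}\label{prop:counter}
There is a simplicial space $X$, with every $X_n$ compact Hausdorff, such that $p_X$ fails the homotopy lifting property for a compact Hausdorff space.
\end{proposition}
\begin{proof}
Let $Z = D_0 \sqcup D_1 \sqcup \{\infty\}$ be the one-point compactification of the union of two uncountable discrete sets. Put $K = Z \times [0,1]$ and $k_0 = (\infty,0)$. Let $X_n$ be obtained from $K \times \Delta[1]_n$ by collapsing to one point all the pairs $(k,\tau)$ with $k = k_0$ or $\tau$ constant. This is a wedge of $n$ copies of $K$, and $X_1 = K$.

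The map $[(k,\tau),f] \mapsto [k,\tau f]$ identifies $L(X)$ with the space obtained from $K \times \nabla_1$ by collapsing the closed set where $k = k_0$ or $f$ is constant. There is a similar description of $|X|$. Away from the collapsed point, the second coordinate is a continuous map $\kappa$ with values in $\nabla_1$.

Choose $f_0 \neq f_1$ in $\nabla_1$, both of law $a = (1/2,1/2)$. Put $h(z) = [(z,0),f_i]$ on the closed set $D_i \cup \{\infty\}$. The two formulas agree at $\infty$, so $h$ is continuous. Put $G(z,t) = [(z,t),a]$, and suppose that $\tilde G$ is a continuous lift of $G$ starting at $h$. Then $\kappa \circ \tilde G$ is defined and continuous on $K \setminus \{k_0\}$.

A continuous map from $Z$ to a metric space takes its value at $\infty$ outside a countable set. Applying this at the times $t = 1/m$, we find $z_0 \in D_0$ and $z_1 \in D_1$ such that
$$
\kappa(\tilde G(z_0,1/m)) = \kappa(\tilde G(\infty,1/m)) = \kappa(\tilde G(z_1,1/m))
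$$
for all $m \geq 1$. Letting $m \to \infty$ gives $f_0 = f_1$, a contradiction.
\end{proof}

\end{document}
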